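\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{alphaproposition}[alphatheorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\mult}{mult}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
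\newcommand{\KVar}{\mathrm{K}_0(\mathrm{Var}/\kk)}
\newcommand{\gauss}[2]{\binom{#1}{#2}_{\LL}}

\title{An elementary decomposition of Fano schemes\\ of intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Belmans et al.\ determined the Hodge structures of the Fano schemes of linear subspaces
  on a smooth odd-dimensional intersection of two quadrics,
  using Springer theory and mixed Hodge modules.
  We give a short proof of their theorem by linear algebra.
  A linear projection cuts the Fano scheme into affine bundles over explicit varieties,
  and this computes its class in the Grothendieck ring of varieties.
  The argument also proves the identity they conjectured in that ring,
  for subspaces of every dimension,
  and it applies to even-dimensional intersections too.
\end{abstract}

\section{Introduction}
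Let $X=Q_1\cap Q_2$ be a smooth complete intersection of two quadrics in $\PP^{2g+1}$ or in $\PP^{2g}$, with $g\geq 2$.
The ground field $\kk$ is algebraically closed of characteristic zero,
and it is $\mathbb{C}$ in statements about cohomology.
We are interested in the Fano scheme $\F_k(X)$ of $k$-planes on $X$,
which is smooth and projective.

\paragraph{Hyperelliptic case}
For $X\subset\PP^{2g+1}$ the pencil of quadrics through $X$ has $2g+2$ singular members.
The double cover of $\PP^1$ branched in these points is a curve $C$ of genus $g$.
Our aim is a simple proof of the following theorem of
Belmans, Bose, Frei, Gould, Hotchkiss, Lamarche, Petok, Rodriguez Avila and Shah \cite[Theorem~C]{BBF},
which refines a result of Chen--Vilonen--Xue \cite[Theorem~1.1]{CVX17}.

\begin{alphatheorem}
  \label{theorem:hodge}
  Let $X\subset\PP^{2g+1}$, let $0\leq k\leq g-2$, and put $d=\dim\F_k(X)=(k+1)(2g-2k-1)$.
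  For $-d\leq i\leq d$ there is an isomorphism of rational Hodge structures
  \begin{equation}
    \label{equation:hodge}
    \HH^{d-i}(\F_k(X),\QQ)
    \cong
    \bigoplus_{j=g-k-1}^{g}\HH^{g-j}(\Jac C,\QQ)\left(\tfrac{g-j-d+i}{2}\right)^{\oplus N(g-k,j;i)},
  \end{equation}
  where the multiplicities, which vanish unless the Tate twist is an integer, are defined by
  \begin{equation}
    \label{equation:N}
    \sum_{i}N(a,j;i)\,q^i
    =
    q^{-(j-a+1)(2a-1)}(1-q^{4j})\frac{\prod_{\ell=j-a+2}^{a+j-2}(1-q^{2\ell})}{\prod_{\ell=1}^{2a-2}(1-q^{2\ell})}.
  \end{equation}
\end{alphatheorem}

The indices here are those of \cite{CVX17}.
The March 2024 version of \cite{BBF} starts the sum at $j=d-k-1$ and has $N(g-k,j;d-i)$.
These are misprints: for $g=4$ and $k=1$, for instance, the sum would be empty.

We obtain Theorem~\ref{theorem:hodge} from an identity in the Grothendieck ring of varieties $\KVar$,
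in which we write $\LL=[\mathbb{A}^1]$.

\begin{alphatheorem}
  \label{theorem:class}
  Let $X\subset\PP^{2g+1}$, let $0\leq k\leq g-1$, and put $s=g-k-1$.
  Define $A_n\in\mathbb{Z}[\LL]$ by
  \begin{equation}
    \label{equation:A}
    \sum_{n\geq 0}A_nt^n=\frac{1-\LL^{2s+1}t^2}{\prod_{\ell=0}^{s-1}(1-\LL^\ell t)\prod_{\ell=s+2}^{2s+1}(1-\LL^\ell t)}.
  \end{equation}
  Then in $\KVar$ we have
  \begin{equation}
    \label{equation:class}
    [\F_k(X)]=\sum_{i=0}^{k+1}\LL^{si}A_{k+1-i}\,[\Sym^iC].
  \end{equation}
\end{alphatheorem}

The idea is as follows.
Both quadrics are of degree one in the coordinates along a linear subspace of $X$.
So after projecting away from that subspace,
the $k$-planes of $X$ with a given kernel and image are the solutions of a system of linear equations.
For a suitable centre of projection,
this system is solvable precisely when a congruence $c^2\equiv f\pmod h$ holds in $\kk[x]$,
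where $y^2=f(x)$ is an equation for $C$.
Such congruences describe divisors on $C$.

The coefficients in \eqref{equation:class} are the polynomials $M_{g,k,i}$ of \cite{BBF}.
We check this in Appendix~\ref{appendix}, which is not needed for the two theorems, and obtain the following.

\begin{alphacorollary}
  \label{corollary:conjecture}
  Conjecture~B of \cite{BBF} holds:
  for $0\leq k\leq g-2$ we have $[\F_k(X)]=\sum_{i=0}^{k+1}M_{g,k,i}[\Sym^iC]$ in $\KVar$,
  and $M_{g,k,i}\in\mathbb{Z}_{\geq 0}[\LL]$.
\end{alphacorollary}

\paragraph{Stacky case}
For $X\subset\PP^{2g}$ the role of $C$ is played by a projective line with $2g+1$ stacky points.
Deleting one coordinate from our argument gives the next result.
It recovers the Betti numbers of \cite[Theorem~1.1]{CVX20}
and the Hodge structures of \cite[Proposition~E]{BBF}.

\begin{alphaproposition}
  \label{proposition:stacky}
  Let $X\subset\PP^{2g}$ and let $0\leq k\leq g-2$. Then in $\KVar$ we have
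  \begin{equation}
    \label{equation:stacky}
    [\F_k(X)]=\sum_{j=0}^{k+1}\binom{2g+1}{j}\LL^{j(g-k-1)}\gauss{2g-k-j-1}{k+1-j},
  \end{equation}
  where the last factor is a Gaussian binomial coefficient.
  Hence $\F_k(X)$ has no odd cohomology,
  and $\HH^{2p}(\F_k(X),\QQ)$ is a sum of copies of $\QQ(-p)$,
  whose number is the coefficient of $\LL^p$ in \eqref{equation:stacky}.
\end{alphaproposition}

\paragraph{Earlier proofs and related work}
\begin{itemize}
  \item Chen--Vilonen--Xue \cite{CVX17} prove \eqref{equation:hodge} without Hodge structures.
    They use the Fourier transform of perverse sheaves,
    the decomposition theorem for resolutions of nilpotent orbit closures,
    the monodromy of hyperelliptic curves,
    the isomorphism $\F_{g-1}(X)\cong\Jac C$,
    and a $q$-series identity of Stanton.
    The proof in \cite{BBF} lifts their argument to mixed Hodge modules.
    We use none of these tools.
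    Their method also gives compatibility with monodromy,
    which is not part of Theorem~\ref{theorem:hodge} and which we do not discuss.

  \item The closest work is that of Ji--Suzuki \cite{JS26}.
    They prove Corollary~\ref{corollary:conjecture} and Proposition~\ref{proposition:stacky} for $k\leq 1$,
    and they deduce the Hodge structures from the class in $\KVar$, as we do.
    Their proof analyses the exceptional loci of a birational map,
    constructed in \cite{JS25},
    from $\F_k(X)$ to a symmetric power of a quadric fibration.
    In an appendix to \cite{JS26}, Belmans proves that $M_{g,k,i}\in\mathbb{Z}_{\geq 0}[\LL]$ for all $k$,
    so that part of Corollary~\ref{corollary:conjecture} is not new.

  \item For $k=g-2$ the Fano scheme is a moduli space of rank-two bundles on $C$ \cite{DR},
    and \eqref{equation:class} was known up to a class annihilated by $1+\LL$ \cite[Theorem~C]{BGM}.

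  \item Several of our ingredients are known.
    Projecting $X$ from a linear subspace is classical,
    and the related hyperbolic reduction is applied to $\KVar$ in \cite{KS}.
    Equations of the shape \eqref{equation:normal-form}, without the term $c^2$,
    appear in \cite{DD} in characteristic two.
    Lemma~\ref{lemma:mumford} is Mumford's description of divisors on a hyperelliptic curve \cite[Chapter~IIIa]{Mumford}.
    Formula \eqref{equation:G} was obtained as a point count by Sz\'ant\'o \cite{Szanto};
    see \cite{CE} for cell decompositions.
    We include proofs of the versions we need.
\end{itemize}

\section{Preliminaries}
\subsection{Pencils of quadrics}
\label{subsection:pencils}
We need two facts from \cite[Proposition~2.1 and Theorem~2.6]{Reid}.
First, two quadrics in $\PP^n$ meet in a smooth complete intersection $X$
if and only if their pencil has exactly $n+1$ singular members.
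In that case the pencil can be diagonalised as $\sum_{i=0}^n l_ix_i^2$,
where the $l_i$ are linear forms on $\PP^1$ vanishing at the singular members.
Rescaling the $x_i$ shows that these $n+1$ points of $\PP^1$ determine $X$ up to projective equivalence.
Second, $\F_k(X)$ is smooth and projective, of dimension $(k+1)(n-2k-2)$ when it is non-empty.

\subsection{The Grothendieck ring and Hodge structures}
\label{subsection:grothendieck}
Varieties are reduced, but may be reducible.
We use two standard rules in $\KVar$.
\begin{enumerate}
  \item If a morphism $Y'\to Y$ is bijective on $\kk$-points, then $[Y']=[Y]$.
    Indeed, in characteristic zero it is an isomorphism over a dense open subset,
    and noetherian induction applies.
  \item If $Y'\to Y$ is an \emph{affine bundle} of rank $m$,
    meaning a Zariski locally trivial $\mathbb{A}^m$-bundle,
    then $[Y']=\LL^m[Y]$.
    All our affine bundles arise as the solutions of a family of solvable systems of linear equations of constant rank.
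    They are locally trivial by Cramer's rule.
\end{enumerate}
We only invert power series with constant term $1$.
Computations with quotients of polynomials in $\LL$ are made with $\LL$ as an indeterminate.
In particular $\gauss{m+n}{n}=\prod_{\ell=1}^{m}\frac{1-\LL^{n+\ell}}{1-\LL^\ell}$ for $m,n\geq 0$,
and a Gaussian binomial coefficient with negative lower entry is zero.
The $q$-binomial theorem says that
\begin{equation}
  \label{equation:q-binomial}
  \prod_{\ell=0}^{m}\frac{1}{1-\LL^\ell t}=\sum_{n\geq 0}\gauss{m+n}{n}t^n.
\end{equation}

Now let $\kk=\mathbb{C}$,
and let $\mathrm{HS}$ be the category of finite direct sums of polarisable pure rational Hodge structures.
There is a ring homomorphism $\mu\colon\KVar\to\mathrm{K}_0(\mathrm{HS})$
with $\mu[Y]=\sum_w[\HH^w(Y,\QQ)]$ for $Y$ smooth and projective,
by \cite[Theorem~3.1]{Bittner} and the blow-up and K\"unneth formulae.
We also write $\LL$ for $\mu(\LL)=[\QQ(-1)]$.
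As $\mathrm{HS}$ is semisimple, objects with the same class are isomorphic.
So if $Y$ is smooth and projective and $\mu[Y]=[H]$ for an object $H$ of $\mathrm{HS}$,
then $\HH^w(Y,\QQ)$ is isomorphic to the weight $w$ part of $H$.

Put $Z_C(z)=\sum_{i\geq 0}[\Sym^iC]z^i$.
The cohomology of $\Sym^iC$ is the $i$th graded symmetric power of that of $C$,
which gives Macdonald's formula \cite{Macdonald}
\begin{equation}
  \label{equation:macdonald}
  \mu(Z_C(z))=\frac{\sum_{m\geq 0}[\HH^m(\Jac C,\QQ)]\,z^m}{(1-z)(1-\LL z)}.
\end{equation}

\subsection{Two generating series}
Let $R_e\subset\kk[x]$ be the space of polynomials of degree at most $e$, with $R_e=0$ for $e<0$.
We identify $\mathbb{A}^n$ with the space of monic polynomials of degree $n$.

\paragraph{Divisors on the curve}
Placing a branch point at infinity,
we write $C$ as $y^2=f(x)$ with $f$ squarefree of degree $2g+1$.
Let
\[
  \D_n=\{(h,b)\in\mathbb{A}^n\times R_{n-1}\mid h\text{ divides }f-b^2\}.
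\]

\begin{lemma}
  \label{lemma:mumford}
  We have $\sum_{n\geq 0}[\D_n]z^n=(1-z)(1-\LL z^2)Z_C(z)$.
\end{lemma}

\begin{proof}
  Effective divisors on $C\setminus\{\infty\}$ correspond to ideals of finite codimension in $\kk[x]\oplus\kk[x]y$.
  A $\kk[x]$-submodule of finite codimension has a unique basis $p,\ ay-p'$
  with $a$ and $p$ monic and $\deg p'<\deg p$.
  If it is stable under multiplication by $y$, then $a$ divides $p$ and $p'$,
  so the basis is $ah,\ a(y-b)$ with $h$ monic and $\deg b<\deg h$.
  Since
  \[
    yh=h(y-b)+bh\quad\text{and}\quad y(y-b)=-b(y-b)+(f-b^2),
  \]
  such a basis spans an ideal if and only if $h$ divides $f-b^2$.
  The codimension is $2\deg a+\deg h$.
  Adding $l$ times the point $\infty$, we get a bijective morphism
  $\bigsqcup_{l+2m+n=i}\mathbb{A}^m\times\D_n\to\operatorname{Hilb}^iC=\Sym^iC$.
  Now sum over $i$.
\end{proof}

\paragraph{Pairs of spaces of polynomials}
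For $\kappa,\sigma,\rho\geq 0$ put $e=\kappa+\sigma+\rho-1$.
Let $\G_{\kappa,\sigma,\rho}$ be the variety of pairs of subspaces $K\subset R_{e-1}$ and $I\subset R_e$ with
\[
  K+xK\subset I,\qquad\dim K=\kappa,\qquad\dim I/K=\sigma,\qquad\dim R_e/I=\rho.
\]
It is a quiver Grassmannian for the Kronecker quiver, and we take it to be empty if an index is negative.
For $\sigma\geq 1$ we consider the open subsets
$\B_{\kappa,\sigma,\rho}\subset\G^\circ_{\kappa,\sigma,\rho}\subset\G_{\kappa,\sigma,\rho}$,
where $\G^\circ$ is defined by $I\not\subset R_{e-1}$,
and $\B$ by the further condition that the elements of $I$ have no common root.
Extracting the monic greatest common divisor of $I$ shows that the morphism
\begin{equation}
  \label{equation:gcd}
  \bigsqcup_{n=0}^{\rho}\mathbb{A}^n\times\B_{\kappa,\sigma,\rho-n}\to\G^\circ_{\kappa,\sigma,\rho},
  \qquad(h,K_0,I_0)\mapsto(hK_0,hI_0)
\end{equation}
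is bijective.
We write $G_\sigma(u,z)=\sum_{\kappa,\rho}[\G_{\kappa,\sigma,\rho}]u^\kappa z^\rho$,
and define $G^\circ_\sigma$ and $B_\sigma$ in the same way.

\begin{lemma}
  \label{lemma:kronecker}
  For $\sigma\geq 1$ we have
  $B_\sigma(u,z)=\prod_{\ell=0}^{\sigma-1}(1-\LL^\ell u)^{-1}\prod_{\ell=2}^{\sigma}(1-\LL^\ell z)^{-1}$.
\end{lemma}

\begin{proof}
  The complement of $\G^\circ_{\kappa,\sigma,\rho}$ is $\G_{\kappa,\sigma,\rho-1}$.
  Together with \eqref{equation:gcd} this gives
  \begin{equation}
    \label{equation:three-series}
    G^\circ_\sigma=(1-z)G_\sigma,\qquad B_\sigma=(1-\LL z)G^\circ_\sigma.
  \end{equation}
  Send $(K,I)\in\G^\circ_{\kappa,\sigma,\rho}$ to $(K',I')=(K\cap R_{e-2},I\cap R_{e-1})$.
  There are two cases.
  \begin{itemize}
    \item If $K=K'$, then $I=I'\oplus\kk p$,
      where $p$ is an arbitrary monic polynomial of degree $e$, taken modulo $I'$.
      This locus is an affine bundle of rank $\rho$ over $\G_{\kappa,\sigma-1,\rho}$.
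    \item If $K\neq K'$, then $K=K'\oplus\kk p$ and $I=I'\oplus\kk xp$,
      where $p$ is an arbitrary monic element of $I'$ of degree $e-1$, taken modulo $K'$.
      This locus is an affine bundle of rank $\sigma-1$ over $\G^\circ_{\kappa-1,\sigma,\rho}$.
  \end{itemize}
  Hence $G^\circ_\sigma(u,z)=G_{\sigma-1}(u,\LL z)+\LL^{\sigma-1}u\,G^\circ_\sigma(u,z)$, that is,
  \[
    (1-\LL^{\sigma-1}u)(1-z)\,G_\sigma(u,z)=G_{\sigma-1}(u,\LL z).
  \]
  For $\sigma=0$ the condition $xK\subset K$ forces $K=I=0$, so $G_0=(1-z)^{-1}$.
  By induction
  \begin{equation}
    \label{equation:G}
    G_\sigma(u,z)=\prod_{\ell=0}^{\sigma-1}\frac{1}{1-\LL^\ell u}\prod_{\ell=0}^{\sigma}\frac{1}{1-\LL^\ell z},
  \end{equation}
  and we conclude using \eqref{equation:three-series}.
\end{proof}

\section{The Fano schemes in the hyperelliptic case}
\label{section:hyperelliptic}
In this section $X\subset\PP^{2g+1}$,
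and the singular members of its pencil lie over $\infty$ and the roots of $f$.

\subsection{Equations for the quadrics}
We view elements of $\Sym^2W$ as quadratic forms on $W^\vee$,
and write $w\cdot w'$ for the symmetric product.
Let $\mult\colon\Sym^2R_g\to R_{2g}$ be multiplication of polynomials.
The map
\[
  \pi\colon(\Sym^2R_g)^{\oplus 2}\to R_{2g+1},\qquad(\alpha,\beta)\mapsto\mult(\beta)-x\mult(\alpha)
\]
is surjective, so we can fix $(\varphi_1,\varphi_2)$ with $\pi(\varphi_1,\varphi_2)=f$.
On the $(2g+2)$-dimensional space $V=R_{g-1}\oplus\kk\oplus R_g^\vee$ we define the quadratic forms
\begin{equation}
  \label{equation:normal-form}
  \begin{aligned}
    q_1(p,c,\xi)&=\xi(p)+\varphi_1(\xi),\\
    q_2(p,c,\xi)&=\xi(xp)+\varphi_2(\xi)-c^2.
  \end{aligned}
\end{equation}

\begin{lemma}
  \label{lemma:normal-form}
  The variety $X$ is projectively equivalent to $\{q_1=q_2=0\}\subset\PP(V)$.
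\end{lemma}

\begin{proof}
  For $a\in\kk$ consider $q_2-aq_1=\xi((x-a)p)+(\varphi_2-a\varphi_1)(\xi)-c^2$.
  The subspace $\Lambda=R_{g-1}$ is isotropic and meets the radical trivially,
  so this form has the same corank as the form induced on $\Lambda^\perp/\Lambda$.
  The annihilator of $(x-a)R_{g-1}$ in $R_g^\vee$ is spanned by the evaluation map $\mathrm{ev}_a$.
  Hence $\Lambda^\perp/\Lambda=\kk\oplus\kk\,\mathrm{ev}_a$,
  and the induced form is $(c,w\,\mathrm{ev}_a)\mapsto f(a)w^2-c^2$.
  So $q_2-aq_1$ is singular if and only if $f(a)=0$.
  The remaining member $q_1$ is singular because it does not involve $c$.
  We conclude by Section~\ref{subsection:pencils}.
\end{proof}

\subsection{A system of linear equations}
For a subspace $I\subset R_g$ with quotient $W=R_g/I$ we define
\[
  \delta_I\colon R_{g-1}\otimes W\to(\Sym^2W)^{\oplus 2},
  \qquad p\otimes w\mapsto(\overline{p}\cdot w,\ \overline{xp}\cdot w),
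\]
where a bar denotes reduction modulo $I$.
We write $IR_e\subset\kk[x]$ for the span of the products of elements of $I$ and $R_e$.
The following lemma is the key step.

\begin{lemma}
  \label{lemma:cokernel}
  The map $\pi$ induces an isomorphism $\coker\delta_I\cong R_{2g+1}/IR_{g+1}$.
  If $I\not\subset R_{g-1}$ and $h$ is the monic greatest common divisor of $I$,
  then reduction modulo $h$ identifies this quotient with $\kk[x]/(h)$.
\end{lemma}

\begin{proof}
  Assume first that $I=0$.
  As $\pi$ is surjective and $\pi\circ\delta_0=0$,
  it suffices to span $\coker\delta_0$ by $2g+2$ elements.
  Let $\alpha_{i,j}$ and $\beta_{i,j}$ be the classes of $(x^i\cdot x^j,0)$ and $(0,x^i\cdot x^j)$, for $0\leq i,j\leq g$.
  They are symmetric in $i$ and $j$, and $\alpha_{i,j}=-\beta_{i+1,j}$ for $i<g$.
  So $\alpha_{g,g}$ and the $\beta_{i,j}$ span the cokernel.
  Moreover $\beta_{i+1,j}=-\alpha_{i,j}=\beta_{i,j+1}$ for $i,j<g$,
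  so $\beta_{i,j}$ depends only on $i+j$.
  This leaves $1+(2g+1)$ elements.

  For general $I$, the kernel of $\Sym^2R_g\to\Sym^2W$ is $I\cdot R_g$.
  Thus $\coker\delta_I$ is the quotient of $\coker\delta_0\cong R_{2g+1}$
  by $\pi((I\cdot R_g)^{\oplus 2})=IR_g+xIR_g=IR_{g+1}$.

  For the last claim write $I=hI_0$ and $e=g-\deg h$.
  We must show that $I_0R_{g+1}=R_{e+g+1}$.
  Choose $p\in I_0$ of degree $e$.
  As the elements of $I_0$ have no common root, a general $p'\in I_0$ is coprime to $p$.
  Given $w\in R_{e+g+1}$, there is then some $b'\in R_{e-1}$ such that $w-b'p'=bp$ for a polynomial $b$.
  Since $\deg(b'p')\leq 2e-1\leq e+g+1$, we have $b\in R_{g+1}$.
\end{proof}

\subsection{The class of the Fano scheme}
Let $0\leq k\leq g-1$, and put $r=k+1$ and $s=g-r$.

\begin{proposition}
  \label{proposition:strata}
  In $\KVar$ we have
  \[
    [\F_k(X)]=\sum_{\kappa+\rho=r}\ \sum_{n=0}^{\rho}\LL^{s\rho}\,[\B_{\kappa,s+1,\rho-n}]\,[\D_n].
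  \]
\end{proposition}

\begin{proof}
  By Lemma~\ref{lemma:normal-form},
  a point of $\F_k(X)$ is an $r$-dimensional subspace $U\subset V$ on which $q_1$ and $q_2$ vanish.
  Consider the projection $U\to R_g^\vee$.
  Its kernel $K$ lies in $R_{g-1}$, because $q_2(p,c,0)=-c^2$.
  Its image is $W^\vee$ for a unique quotient $W=R_g/I$.
  With $\kappa=\dim K$ and $\rho=\dim W$ we have $\kappa+\rho=r$, and so $\dim I-\dim K=s+1$.

  Conversely, fix subspaces $K\subset R_{g-1}$ and $I\subset R_g$ of these dimensions.
  The subspaces $U\subset V$ with kernel $K$ and image $W^\vee$
  correspond to the linear maps $W^\vee\to(R_{g-1}/K)\oplus\kk$,
  that is, to the pairs
  \[
    \lambda\in(R_{g-1}/K)\otimes W,\qquad c\in W.
  \]
  Explicitly, if we lift $\lambda$ to $R_{g-1}\otimes W$,
  then $U$ consists of the vectors $(p+\lambda(\xi),\xi(c),\xi)$ with $p\in K$ and $\xi\in W^\vee$.
  On such a vector $(q_1,q_2)$ takes the value
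  \[
    \bigl(\xi(p),\xi(xp)\bigr)+\bigl(\delta_I(\lambda)+(\overline{\varphi}_1,\ \overline{\varphi}_2-c\cdot c)\bigr)(\xi).
  \]
  The first term is linear in $p$ and the second does not involve $p$.
  So $U\in\F_k(X)$ if and only if
  \begin{equation}
    \label{equation:system}
    K+xK\subset I
    \qquad\text{and}\qquad
    \delta_I(\lambda)=-(\overline{\varphi}_1,\ \overline{\varphi}_2-c\cdot c).
  \end{equation}
  The first condition says that $(K,I)\in\G_{\kappa,s+1,\rho}$,
  and it implies that $\delta_I$ factors through $(R_{g-1}/K)\otimes W$.

  By Lemma~\ref{lemma:cokernel}, the second condition can be solved for $\lambda$
  if and only if $f-c^2\in IR_{g+1}$, where $c$ is lifted to $R_g$ in any way.
  As $f-c^2$ has degree $2g+1$, this forces $I\not\subset R_{g-1}$.
  By \eqref{equation:gcd} we can then write $(K,I)=(hK_0,hI_0)$ in a unique way,
  with $h$ monic of some degree $n\leq\rho$ and $(K_0,I_0)\in\B_{\kappa,s+1,\rho-n}$.
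  Let $b\in R_{n-1}$ be the remainder of $c$ modulo $h$.
  By the second part of Lemma~\ref{lemma:cokernel}, the solvability condition is exactly $(h,b)\in\D_n$.

  Every $U\in\F_k(X)$ therefore arises exactly once from a triple $(\kappa,\rho,n)$ and the following choices:
  \begin{enumerate}
    \item a point $((K_0,I_0),(h,b))$ of $\B_{\kappa,s+1,\rho-n}\times\D_n$;
    \item a preimage $c$ of $b$ under the surjection $W\to\kk[x]/(h)$,
      which ranges over an affine space of dimension $\rho-n$;
    \item a solution $\lambda$ of \eqref{equation:system}.
      As $\delta_I$ has rank $\rho(\rho+1)-n$, it ranges over an affine space of dimension
      \begin{equation}
        \label{equation:rank}
        (g-\kappa)\rho-\rho(\rho+1)+n=(s-1)\rho+n.
      \end{equation}
  \end{enumerate}
  For fixed $(\kappa,\rho,n)$, the last two steps solve linear systems of constant rank
  which depend algebraically on the earlier choices.
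  So the choices form a tower of two affine bundles over $\B_{\kappa,s+1,\rho-n}\times\D_n$, of total rank $s\rho$.
  The subspaces $U$ define a bijective morphism from the disjoint union of these towers to $\F_k(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:class}]
  By Proposition~\ref{proposition:strata},
  $[\F_k(X)]$ is the coefficient of $t^r$ in $B_{s+1}(t,\LL^st)\sum_n[\D_n](\LL^st)^n$.
  By Lemmas~\ref{lemma:mumford} and~\ref{lemma:kronecker} this series equals
  \begin{equation}
    \label{equation:series}
    \frac{(1-\LL^st)(1-\LL^{2s+1}t^2)}{\prod_{\ell=0}^{s}(1-\LL^\ell t)\prod_{\ell=s+2}^{2s+1}(1-\LL^\ell t)}\,Z_C(\LL^st)
    =\Bigl(\sum_{n\geq 0}A_nt^n\Bigr)Z_C(\LL^st),
  \end{equation}
  which gives \eqref{equation:class}.
\end{proof}

\begin{example}
  For $g=4$ and $k=1$ we have $s=2$, and we find
  \[
    [\F_1(X)]=(1+\LL+\LL^2)(1+\LL^4+\LL^8)+(\LL^2+\LL^3+\LL^6+\LL^7)[C]+\LL^4[\Sym^2C].
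  \]
  This is the identity checked on Hodge diamonds in \cite[\S3.3]{BBF}.
\end{example}

\subsection{Hodge structures}
It remains to apply $\mu$ and read off the coefficients.

\begin{proof}[Proof of Theorem~\ref{theorem:hodge}]
  Now $s\geq 1$. Define polynomials $P_n$ by
  \begin{equation}
    \label{equation:P}
    \sum_{n\geq 0}P_n(\LL)t^n=\frac{1-\LL^{2s+1}t^2}{\prod_{\ell=0}^{2s+1}(1-\LL^\ell t)}.
  \end{equation}
  Their coefficients are non-negative integers, because
  \begin{equation}
    \label{equation:positive}
    \frac{1-\LL^{2s+1}t^2}{(1-t)(1-\LL^{2s+1}t)}=\frac{1}{1-t}+\frac{\LL^{2s+1}t}{1-\LL^{2s+1}t}.
  \end{equation}
  Applying $\mu$ to \eqref{equation:series} and using \eqref{equation:macdonald}, we get
  \begin{equation}
    \label{equation:realisation}
    \mu[\F_k(X)]=\sum_{m+n=r}[\HH^m(\Jac C,\QQ)]\,\LL^{sm}P_n(\LL).
  \end{equation}
  The right-hand side is the class of an object of $\mathrm{HS}$, and $\F_k(X)$ is smooth and projective.
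  By Section~\ref{subsection:grothendieck},
  $\HH^{d-i}(\F_k(X),\QQ)$ is isomorphic to the weight $d-i$ part of this object.

  A monomial $\LL^\nu$ of $P_n$ contributes a Tate twist of $\HH^m(\Jac C,\QQ)$ of weight
  \[
    (2s+1)m+2\nu=d+2\nu-(2s+1)n,
  \]
  as $d=(2s+1)r$.
  So the multiplicity of $\HH^m(\Jac C,\QQ)$ in weight $d-i$
  is the coefficient of $q^{-i}$ in $q^{-(2s+1)n}P_n(q^2)$.
  By \eqref{equation:q-binomial} we have
  \begin{equation}
    \label{equation:P-closed}
    P_n(\LL)
    =\gauss{2s+n+1}{n}-\LL^{2s+1}\gauss{2s+n-1}{n-2}
    =(1-\LL^{2n+2s})\frac{\prod_{\ell=n+1}^{n+2s-1}(1-\LL^\ell)}{\prod_{\ell=1}^{2s}(1-\LL^\ell)},
  \end{equation}
  where the second equality follows from
  \[
    (1-\LL^{n+2s})(1-\LL^{n+2s+1})-\LL^{2s+1}(1-\LL^{n-1})(1-\LL^n)=(1-\LL^{2s+1})(1-\LL^{2n+2s}).
  \]
  The product in \eqref{equation:P-closed} shows that $P_n$ is palindromic of degree $(2s+1)n$,
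  so $q^{-(2s+1)n}P_n(q^2)$ is invariant under $q\mapsto q^{-1}$.
  It also shows that this Laurent polynomial is \eqref{equation:N}
  for $a=s+1=g-k$ and $j=n+s=g-m$.
  The multiplicity is therefore $N(g-k,j;i)$,
  and $0\leq m\leq r$ corresponds to $g-k-1\leq j\leq g$.
\end{proof}

\section{The Fano schemes in the stacky case}
Let $X\subset\PP^{2g}$.
Choose the coordinate on the pencil so that the singular members lie over
the roots of a squarefree polynomial $f$ of degree $2g+1$.
We keep the notation $r=k+1$ and $s=g-r$.

\begin{proof}[Proof of Proposition~\ref{proposition:stacky}]
  Take $V=R_{g-1}\oplus R_g^\vee$, and set $c=0$ in \eqref{equation:normal-form}.
  The induced form in the proof of Lemma~\ref{lemma:normal-form} is now $f(a)w^2$.
  So the $2g+1$ roots of $f$ account for all zeroes of the discriminant, and these equations define $X$.

  In the proof of Proposition~\ref{proposition:strata} the second choice disappears,
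  and the solvability condition becomes that $h$ divides $f$.
  Thus $\D_n$ is replaced by a set of $\binom{2g+1}{n}$ points,
  and by \eqref{equation:rank} the affine bundles have rank $(s-1)(\rho-n)+sn$.
  Hence $[\F_k(X)]$ is the coefficient of $t^r$ in
  \[
    B_{s+1}(t,\LL^{s-1}t)\,(1+\LL^st)^{2g+1}=\frac{(1+\LL^st)^{2g+1}}{\prod_{\ell=0}^{2s}(1-\LL^\ell t)}.
  \]
  By \eqref{equation:q-binomial} this coefficient is \eqref{equation:stacky}.
  The claim about cohomology follows from Section~\ref{subsection:grothendieck}.
\end{proof}

\appendix
\section{Comparison with the conjectured coefficients}
\label{appendix}
Let $0\leq k\leq g-2$ and $0\leq i\leq k+1$.
Put $s=g-k-1$, $n=k+1-i$ and $m=2s+n-3$.
In these variables the definition in \cite[\S1]{BBF} reads
\[
  M_{g,k,i}=\LL^{si}\left(\gauss{m+4}{n}-\LL^sE-\LL^{4s+2}\gauss{m}{n-4}\right),
\]
where
\[
  \begin{aligned}
    E={}&(1+\LL^{3n-2})\gauss{m}{n-1}+(\LL+\LL^n+\LL^{2n-1})(1+\LL^{2s-2})\gauss{m}{n-2}\\
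    &+\LL^{2s}(1+\LL)(1+\LL^{n-1})\gauss{m}{n-3}.
  \end{aligned}
\]

\begin{proof}[Proof of Corollary~\ref{corollary:conjecture}]
  As $s\geq 1$, the polynomial $A_n$ has non-negative coefficients by \eqref{equation:A} and \eqref{equation:positive}.
  By Theorem~\ref{theorem:class} it thus suffices to show that $M_{g,k,i}=\LL^{si}A_n$.
  Set $P_{-1}=P_{-2}=0$.
  Comparing \eqref{equation:A} with \eqref{equation:P}, and then using \eqref{equation:P-closed}, gives
  \[
    \begin{aligned}
      A_n&=P_n-\LL^s(1+\LL)P_{n-1}+\LL^{2s+1}P_{n-2}\\
      &=\gauss{m+4}{n}-\LL^s(1+\LL)P_{n-1}-\LL^{4s+2}\gauss{m}{n-4}.
    \end{aligned}
  \]
  So we need $E=(1+\LL)P_{n-1}$.
  Both sides vanish for $n=0$.
  For $n\geq 1$ put $u=\LL^{n-1}$, $v=\LL^{2s-2}$ and $\Delta=\gauss{m}{n-1}\big/\bigl((1-\LL v)(1-\LL^2v)\bigr)$.
  Then
  \[
    \gauss{m}{n-2}=\Delta(1-u)(1-\LL^2v),\qquad\gauss{m}{n-3}=\Delta(1-u)(1-u/\LL),
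  \]
  and therefore
  \[
    \begin{aligned}
      E/\Delta
      &=\bigl((1+\LL u^3)(1-\LL v)+\LL(1-u^3)(1+v)\bigr)(1-\LL^2v)+(1+\LL)\LL v(1-u^2)(\LL-u)\\
      &=(1+\LL)\bigl((1-\LL u^3v)(1-\LL^2v)+\LL v(1-u^2)(\LL-u)\bigr)\\
      &=(1+\LL)(1-\LL uv)(1-\LL^2u^2v).
    \end{aligned}
  \]
  By \eqref{equation:P-closed} the last expression is $(1+\LL)P_{n-1}/\Delta$.
\end{proof}

\end{document}
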